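\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Prym}{Prym}
\newcommand{\Prf}{\noindent{\bf Proof}}
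\newcommand{\hf}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Moduli of bundles: Langlands duality]{Moduli of bundles over elliptic curves and elliptic surfaces: Langlands duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moduli spaces of principal bundles over an elliptic surface are fibered by abelian varieties. We determine the dual fibration for every simple adjoint group and every topological type on the fibers, when the surface has base $\bbP^1$, a section and only nodal singular fibers. It is again a moduli space of principal bundles, but in general for a group of different rank. In particular $G_2$ is dual to $E_6$, and $F_4$ is dual to $E_7$. Over a K3 surface these two pairs give dual Lagrangian fibrations, and we prove that their stringy $E$-functions agree.
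\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma$ be an elliptic curve. For a simple and simply connected group, the moduli space of flat bundles over $\Sigma$ is a weighted projective space \cite{Loo}. In type $E_n$ it is also a moduli space of del Pezzo surfaces containing $\Sigma$, and Leung and Zhang \cite{LZ1}\cite{LZ2} extended this description to all simple groups. The duality between the heterotic string and $F$-theory concerns these spaces in families. A bundle over an elliptic surface $X\to\bbP^1$ gives a section of the family of moduli spaces of the fibers. By Donagi \cite{Don} and Friedman--Morgan--Witten \cite{FMW1}, the bundles with a given section are parametrized by a Prym variety.

This is the elliptic analogue of the Hitchin fibration. The Hitchin fibrations of Langlands dual groups are dual to each other, by Hausel--Thaddeus \cite{HT}, Hitchin \cite{Hi}, Donagi--Pantev \cite{DP} and Chen--Zhu \cite{CZ}. In type $A$, Groechenig--Wyss--Ziegler \cite{GWZ} deduced an equality of stringy Hodge numbers. For the multiplicative analogue, a duality was conjectured by Elliott--Pestun \cite{EP} and proved for generic fibers by Gallego \cite{Ga}. In the elliptic case, the Prym variety of a simply laced group is principally polarized; in type $E_n$ it corresponds to the intermediate Jacobian of a del Pezzo fibration \cite{CD}. To our knowledge, the dual fibration has not been identified for groups such as $G_2$ and $F_4$.

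In this paper we identify it for all simple groups. The duality acts on pairs $(G,d)$, where $G$ is adjoint and $d\in\pi_1(G)$ is the topological type on a fiber. A pair is self-dual if $G$ is of type $A$, or if $G$ is simply laced and $d=0$. The other pairs are matched as follows.
\begin{equation}\label{table}
\begin{array}{|c|c|c|}\hline
(G,d)&(G',d')&\\ \hline
(PSp_{2n},0)&(PSO_{2n+4},v)&n\geq2\\
(SO_{2n+1},0)&(PSO_{4n},s)&n\geq2\\
(SO_{2n+3},1)&(PSp_{4n},1)&n\geq1\\
(PSp_{4n+2},1)&(PSO_{4n+6},s)&n\geq1\\
(G_2,0)&(E_6,\pm1)&\\
(F_4,0)&(E_7,1)&\\ \hline
\end{array}
\end{equation}
Here $v$ is the type of an $SO$ bundle with $w_2\neq0$, and $s$ is either of the other two nonzero types.

In Section 1 we compare automorphism groups of flat bundles over $\Sigma$. That the two moduli spaces in a row of (\ref{table}) are isomorphic is known from \cite{Sch}\cite{FM2}\cite{Fr}, and centralizers of almost commuting pairs are studied in \cite{BFM}. What we observe is that the isomorphism exchanges roots and coroots at every point.

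In Section 2 we describe the regular bundles over an elliptic surface, including the nodal fibers. This follows the abelianization method of \cite{Don}\cite{DG}, with a Levi subgroup in place of the maximal torus.

In Section 3 we compute the period lattices of the Prym varieties and prove that they are dual. As in \cite{DP}\cite{CZ}, this comes down to Poincar\'e duality.

In Section 4 we treat the exceptional pairs over a K3 surface. We construct sections of both fibrations by carrying the parabolic construction of Friedman--Morgan \cite{FM2}\cite{FM3} across the nodal fibers when $d\ne0$. Then we apply the $p$-adic method of \cite{GWZ}.

The main result follows. Regular bundles and simple sections are defined in Definition~\ref{regular}; they are the analogues of regular Higgs fields and of cameral covers with simple ramification.

\begin{theorem}\label{main}
Let $(G,d)$ and $(G',d')$ be matched as above.

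(i) Over any elliptic curve, the moduli spaces of flat $G$ bundles of type $d$ and of flat $G'$ bundles of type $d'$ are isomorphic, in such a way that the automorphism groups of corresponding bundles have Langlands dual Lie algebras.

(ii) Let $X\to\bbP^1$ be a nonconstant elliptic surface with a section and only nodal singular fibers. Let $a$ be a simple section of the common family of moduli spaces. Then regular $G$ bundles with invariant $a$ exist, and each connected component of their moduli space is a torsor under an abelian variety $\Prym_G(a)$. Moreover
$$\Prym_{G'}(a)\cong\Prym_G(a)^{\vee}.$$

(iii) Suppose also that $X$ is a K3 surface. Let $k$ be an integer, and let
$$(G,G',k')=\Big(G_2,E_6,\frac{k+16}3\Big),\ k\geq7,\quad\mbox{or}\quad\Big(F_4,E_7,\frac{k+9}2\Big),\ k\geq9.$$
For suitable polarizations, the moduli spaces of stable $G$ bundles of instanton number $k$ and of stable $G'$ bundles of instanton number $k'$ contain open subsets $M$ and $M'$ which are dual abelian schemes with Lagrangian fibers over the same base. Their stringy $E$-functions are equal.
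\end{theorem}

The stringy $E$-function in (iii) is a birational invariant, defined in Section 4 from the symplectic volume form. It is Batyrev's invariant of any projective model with canonical singularities and trivial canonical bundle. We do not construct such models, and we prove (iii) only for the exceptional pairs.

In physical terms, $d$ is a 't Hooft flux through the elliptic fiber. The theorem says that the Strominger--Yau--Zaslow mirror of a space of $G_2$ or $F_4$ instantons is a space of $E_6$ or $E_7$ instantons with flux. Related coincidences among flat connections on tori appear in \cite{dB}.

\begin{notation}{\rm We work over $\bbC$, and $G$ is a simple adjoint group with Lie algebra $\fg$. Flat bundles are identified with polystable ones. We write\par
$N(P)$: the vector bundle associated with a bundle $P$ and a representation $N$;\par
$h^\vee$: the dual Coxeter number;\par
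$k(P)=c_2(\ad P)/2h^\vee$: the instanton number;\par
$o$: the origin of a Weierstrass cubic, or the zero section of $X$;\par
$V_n$: the stable bundle of rank $n$ and determinant $\cO(o)$ on such a cubic;\par
$\eta_1,\eta_2,\eta_3$: the line bundles of order two on $\Sigma$.}
\end{notation}

\section{Flat $G$ bundles over elliptic curves and their automorphisms}

We recall the description of the moduli space \cite{Sch}\cite{BFM}\cite{FM2}, in the form given in \cite{Fr}.

\begin{theorem}\label{known}
Given $(G,d)$, there are a Levi subgroup $L$, unique up to conjugacy, and a torsion class $d_L\in\pi_1(L)$ mapping to $d$, with the following properties.

(i) $L/Z(L)=\prod PGL_{n_i}$, and $d_L$ maps to a generator of each $\pi_1(PGL_{n_i})$.

(ii) Let $\Lambda$ be the cocharacter lattice of $L/[L,L]$. Stable $L$ bundles of type $d_L$ over $\Sigma$ are classified by their determinants $x\in\Sigma\otimes\Lambda$.

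(iii) The induced $G$ bundles $P_x$ are exactly the polystable bundles of type $d$. Their moduli space is $(\Sigma\otimes\Lambda)/W$, where $W=N_G(L)/L$.
\end{theorem}

The groups $L$ and $W$ are listed in these references, and we recall them below. Let $r$ be the rank of $\Lambda$. We disregard the trivial case $r=0$; then $W$ acts irreducibly on $\Lambda_\bbR$ as a reflection group. Since $G$ is adjoint, $S=Z(L)$ is a torus. Its cocharacter lattice $\Lambda_S$ has finite index in $\Lambda$, so its Lie algebra is $\fs=\Lambda_\bbC$.

Let $\fg_\beta$ be the weight spaces of $S$ in $\fg$. The group $H_x=\Aut(P_x)$ is reductive, with Lie algebra $\fs\oplus\bigoplus_{\beta\neq0}H^0(\fg_\beta(P_x))$. So $S$ is a maximal torus of $H_x$, and the root system of $H_x$ is
$$\Phi_x=\{\beta\neq0\ |\ H^0(\fg_\beta(P_x))\neq0\}\subset\Lambda_\bbR^*.$$

\begin{definition}\label{dual}
The pairs $(G,d)$ and $(G',d')$ are dual if there are an isomorphism $(\Lambda,W)\cong(\Lambda',W')$ and a rational $W$-invariant inner product such that
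$$\Phi'_x=\{2\beta/(\beta,\beta)\ |\ \beta\in\Phi_x\}$$
for every elliptic curve $\Sigma$ and every $x\in\Sigma\otimes\Lambda$.
\end{definition}

If $d=0$, then $L$ is a maximal torus and $\Phi_x$ consists of the roots vanishing at $x$. So $(G,0)$ is self-dual for simply laced $G$. If $G=PGL_{m(r+1)}$ and $d$ has order $m$, then $P_x$ comes from a sum of $r+1$ stable bundles of rank $m$ with determinants $x_i$. Thus $\Phi_x=\{(\varepsilon_i-\varepsilon_j)/m\ |\ x_i=x_j,\ i\ne j\}$, and this pair is also self-dual.

\subsection{}
We turn to the classical pairs in (\ref{table}). Here $P_x$ comes from a vector bundle
$$F=F_0\oplus\bigoplus_{i=1}^n\big(F_i\oplus(F_i^*\otimes N)\big)$$
with a symmetric or alternating form with values in a line bundle $N$. For $i\geq1$, either $N=\cO$ and $F_i$ has rank one, or $N=\cO(o)$ and $F_i$ is stable of rank two. In both cases $\det F_i=N\otimes\cO(x_i-o)$. We write $\varepsilon_i(x)=x_i$. The group $W$ acts by signed permutations of the $x_i$. The bundles $N$ and $F_0$ are as follows.
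$$\begin{array}{|c|c|c|c|}\hline
(G,d)&N&F_0&(m_0,m_1)\\ \hline
(PSp_{2n},0)&\cO&0&(2,2)\\
(PSO_{2n+4},v)&\cO&\End V_2=\cO\oplus\eta_1\oplus\eta_2\oplus\eta_3&(1,1)\\ \hline
(SO_{2n+1},0)&\cO&\cO&(1,0)\\
(PSO_{4n},s)&\cO(o)&0&(2,0)\\ \hline
(SO_{2n+3},1)&\cO&\End_0V_2=\eta_1\oplus\eta_2\oplus\eta_3&(0,1)\\
(PSp_{4n},1)&\cO(o)&0&(0,2)\\ \hline
(PSp_{4n+2},1)&\cO(o)&V_2&(1,2)\\
(PSO_{4n+6},s)&\cO(o)&\wedge^2V_4&(2,1)\\ \hline
\end{array}$$
Put $m(o)=m_0$, put $m(z)=m_1$ if $z$ has order two, and put $m(z)=0$ otherwise.

\begin{lemma}\label{classical}
(i) For the first two groups, $\Lambda^*=\{\sum a_i\varepsilon_i\ |\ \sum a_i\mbox{ is even}\}$. For the others, $\Lambda^*=\bigoplus\bbZ\varepsilon_i$.

(ii) Up to the common factor $\kappa=1/{\rm rank}\,F_i$, the system $\Phi_x$ consists of the $\pm\varepsilon_i\pm\varepsilon_j$ $(i\neq j)$ vanishing at $x$ and the nonzero vectors $\pm m(x_i)\varepsilon_i$.
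\end{lemma}

\Prf. (i) This is clear for odd orthogonal groups. For the others, the characters of $L$ are the monomials in the $\det F_i$ and $N$ which do not change when $F$ is twisted by a line bundle and $N$ by its square.

(ii) Up to duals, the bundles $\fg_\beta(P_x)$ are
$$\Hom(F_j,F_i),\quad\Hom(F_j^*\otimes N,F_i),\quad\Hom(F_0,F_i),$$
together with $S^2F_i\otimes N^{-1}$ in the symplectic case and $\wedge^2F_i\otimes N^{-1}$ in the orthogonal case. Their weights are $\kappa(\varepsilon_i-\varepsilon_j)$, $\kappa(\varepsilon_i+\varepsilon_j)$, $\kappa\varepsilon_i$ and $2\kappa\varepsilon_i$. Two stable bundles of the same rank and degree admit a nonzero map exactly when their determinants agree. In rank two, $S^2F_i=\det F_i\otimes(\eta_1\oplus\eta_2\oplus\eta_3)$. This gives every entry of the table except the last.

The bundle $\wedge^2V_4$ is polystable of slope $1/2$. So it is a sum of three stable bundles $U_j$ of rank two, say with determinants $N\otimes\lambda_j$. Now $\wedge^2(\wedge^2V_4)\otimes N^{-1}=\End_0V_4$ has no sections. Hence $\lambda_j\neq\cO$, and $U_j^*\otimes N\not\cong U_l$ for $j\neq l$. The nondegenerate form then forces $U_j^*\otimes N\cong U_j$. So the $\lambda_j$ are distinct and of order two, which gives the last entry.\hf

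Passing from roots to coroots exchanges the values $1$ and $2$ of $m$. So the four classical rows of (\ref{table}) are dual pairs.

\subsection{}
Now let $d'\neq0$, and let $G'=E_6$ with $\ell=3$ (resp. $G'=E_7$ with $\ell=2$). Then $L'$ has type $2A_2$ (resp. $3A_1$, with simple roots $\alpha_2,\alpha_5,\alpha_7$ in Bourbaki's numbering). The nonzero weights of $S'$ form a root system of type $G_2$ (resp. $F_4$) with Weyl group $W'$. For a long weight $\beta$, the space $\fg'_\beta$ is a line. For a short one, it is $\bbC^\ell\otimes\bbC^\ell$, on which two of the factors $SL_\ell$ act.

\begin{lemma}\label{exceptional}
The pair $(G',d')$ is dual to $(G_2,0)$ (resp. $(F_4,0)$). The inner product is the one for which the short roots of $G_2$ (resp. $F_4$) have square $2$.
\end{lemma}

\Prf. The long weights are the roots of $G'$ orthogonal to $L'$. They form a system $A_2$ (resp. $D_4$). Its root lattice has no proper even overlattice, so it is the whole character lattice $\Lambda'^*$ of $L'$. The set
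$$R=\{\beta\ |\ \beta\mbox{ long}\}\cup\{\ell\beta\ |\ \beta\mbox{ short}\}$$
is again a root system of type $G_2$ (resp. $F_4$), in which the two lengths have changed places. Its root lattice is $\Lambda'^*$. Identifying $R$ with the root system of $G$ gives $(\Lambda,W)\cong(\Lambda',W')$.

A long weight $\beta$ lies in $\Phi'_x$ exactly when $\beta(x)=0$. For a short weight, $\fg'_\beta(P'_x)=\Hom(U_1,U_2)$, where $U_1$ and $U_2$ are stable of rank $\ell$ and of equal degree. The line bundle $\det U_2\otimes\det U_1^{-1}$ is associated with the character $\ell\beta$. So $\beta\in\Phi'_x$ exactly when $(\ell\beta)(x)=0$. Therefore $\Phi'_x=\{2\gamma/(\gamma,\gamma)\ |\ \gamma\in R,\ \gamma(x)=0\}$.\hf

\begin{conclusion}
Each row of (\ref{table}) is a dual pair, and all other pairs are self-dual. In particular Theorem~\ref{main} (i) holds.\hfill$\Box$
\end{conclusion}

\section{Regular $G$ bundles over elliptic surfaces}

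Let $\pi:X\to\bbP^1$ be a smooth elliptic surface with a section. We assume that it has singular fibers and that all of them are nodal cubics. Examples are the blow-up of $\bbP^2$ at the base points of a general cubic pencil, and a general elliptic K3 surface with a section. The monodromy group of $\pi$ is $SL_2(\bbZ)$ \cite{Mo}. Put
$$\cE=Pic^0(X/\bbP^1),\qquad\cA=\cE\otimes\Lambda,\qquad\cM=\cA/W.$$
Local statements on $\bbP^1$ refer to the analytic topology.

\subsection{Bundles on the fibers}
We use the following facts \cite{FMW2}\cite{BDG}\cite{BK}. For coprime rank and degree, a stable bundle on a fiber $X_b$ is simple and is determined by its determinant, and there is a bundle on $X$ which is stable on every fiber. A nodal cubic has an \'etale cover by a cycle of $n$ lines, and $V_n$ is the direct image of a line bundle of multidegree $(1,0,\dots,0)$ on this cycle.

\begin{lemma}\label{nodal}
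On a nodal cubic, the bundles
$$\wedge^2V_4\otimes V_2^*\otimes\lambda,\qquad\wedge^2V_5\otimes V_2^*,\qquad\wedge^2V_5^*\otimes V_3$$
have no sections, where $\lambda$ is a general line bundle of degree zero.
\end{lemma}

\Prf. Pull back to the cycle of $4$, $10$ or $15$ lines respectively. Then $V_n$ and $\wedge^2V_n$ split into line bundles. Their multidegrees are $n$-periodic sequences of zeros and ones, with one and two ones per period respectively. So the degree of a summand of our bundle on a chain of $1,2,3,\dots$ consecutive lines is at most
\begin{gather*}
1,1,1,0;\qquad 1,1,1,0,0,0,1,0,0,-1;\\
1,1,1,1,0,0,1,1,0,0,0,0,1,0,-1.
\end{gather*}
Suppose the multidegree is not zero. Then some line has negative degree, and every section vanishes on it. Given a nonzero section, take a maximal chain of lines on none of which it vanishes identically. It vanishes at both ends of the chain, so the chain has degree at least $2$. This is impossible. Multidegree zero occurs only in the first case, and then a general $\lambda$ removes the sections.\hf

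Choose fiberwise stable bundles $\cV_i$ on $X$ of ranks $n_i$, with fiber degrees prescribed modulo $n_i$ by $d_L$, and with determinants fiberwise equal to powers of $\cO(o)$. Since $S$ is a torus, $\prod SL_{n_i}\to L$ extends to $\prod GL_{n_i}$. So the $\cV_i$ define an $L$ bundle. Twisting it by a suitable $S$ bundle built from $\cO(o)$, we get an $L$ bundle $P^0$ with type $d_L$ and trivial determinant on each fiber.

For $y\in\cE_b\otimes\Lambda_S$ with image $x\in\cA_b$, let $P_x$ be the $G$ bundle on $X_b$ induced by $P^0\otimes y$. On smooth fibers this is the bundle of Theorem~\ref{known}.

\begin{lemma}\label{fibers}
(i) Up to isomorphism $P_x$ depends only on the $W$-orbit of $x$, and the same holds locally on $\bbP^1$ for sections of $\cA$. Each $P_x$ is invariant under translations of $X_b$.

(ii) The locus $\cD\subset\cA$ where $h^0(\ad P_x)>r$ is a divisor containing no fiber. It is the same for dual pairs.

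(iii) Off $\cD$, the family $P_x$ is versal.
\end{lemma}

\Prf. (i) The kernel of $S\to L/[L,L]$ is the image of $\prod\mu_{n_i}$. So two choices of $y$ differ by twisting each $\cV_i$ by an $n_i$-torsion line bundle, and this does not change $\cV_i$. The bundles $P^0\otimes y$ are exactly the $L$ bundles of type $d_L$ whose $PGL_{n_i}$ bundles come from stable bundles. Translations preserve this class and the determinant. Conjugation by $N_G(L)$ preserves it too; it fixes $d_L$ because the torsion of $\pi_1(L)$ injects into $\pi_1(G)$. Since $H^1(X_b,\End_0\cV_i)=0$, these arguments work over a small disc.

(ii) Each $\fg_\beta(P_x)$ has Euler characteristic zero, so $\cD$ is locally cut out by a determinant. By Section 1, $\fg_\beta(P_x)$ is either a summand of $\Hom(U_1,U_2)$ with $U_1,U_2$ stable of equal rank and degree, or of the first form in Lemma~\ref{nodal}. Varying $y$ twists it by an arbitrary line bundle of degree zero. So it has no sections for general $x\in\cA_b$. Hence $\cD$ is the closure of the set of $x$ over smooth fibers with $\Phi_x\neq\emptyset$.

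(iii) Off $\cD$ we have $H^1(\ad P_x)=\fs\otimes H^1(\cO_{X_b})$.\hf

We give $\cD$ the reduced structure. Let $\cR$ be the stack over $\bbP^1$ of the following bundles on the fibers:
\begin{itemize}
\item on a smooth fiber, the semistable bundles of type $d$ with $h^0(\ad)=r$;
\item on a nodal fiber, the bundles $P_x$ with $x\notin\cD$.
\end{itemize}
By Lemma~\ref{fibers}, $\cR$ is open in the stack of all $G$ bundles on the fibers, and there is a classifying morphism $\chi:\cR\to\cM$.

\begin{definition}\label{regular}
A $G$ bundle $P$ on $X$ is regular if its restriction to every fiber lies in $\cR$. Its invariant is the section $\chi(P)$ of $\cM$.

Let $a$ be a section of $\cM$ not contained in the branch locus of $\cA\to\cM$. Let $\iota:C\to\cA$ be the normalization of its inverse image, so that $p:C\to\bbP^1$ is a $W$-cover. We call $a$ simple if

(i) $C$ is connected;

(ii) $\iota^*\cD$ is reduced, lies over smooth fibers, and is the ramification divisor of $p$;

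(iii) the stabilizer of a ramification point $c$ is generated by the reflection $s_\beta$, where $\Phi_{\iota(c)}=\{\pm\beta\}$.
\end{definition}

Dual pairs have the same simple sections. For their existence see Lemma~\ref{general} and Remark~\ref{others}.

\subsection{Bundles with a simple invariant}
Fix a simple section $a$. Let $b_1,\dots,b_N$ be the branch points of $p$, and let $j:U\to\bbP^1$ be their complement. Twisting $\Lambda_S$ by the cover $C$ gives a local system $\bbL$ on $U$. Put
$$\fj=(p_*\cO_C\otimes\fs)^W.$$
For a regular bundle with invariant $a$ over an open subset of $\bbP^1$, let $\cJ$ be its sheaf of automorphisms. Let $J\subset\cJ$ consist of those which lie in the identity component on a general fiber.

\begin{lemma}\label{local}
(i) Regular bundles with invariant $a$ exist locally on $\bbP^1$, and any two are locally isomorphic.

(ii) $J$ is central in $\cJ$, and $\cJ/J$ is abelian. So both glue to sheaves on $\bbP^1$. We have $H^0(\cJ/J)=H^2(\cJ/J)=0$.

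(iii) The Lie algebra of $J$ is $\fj$, and $\exp:\fj\to J$ has kernel $j_*\bbL$. The cokernel is supported at the branch points where $\beta(\Lambda_S)=2\bbZ$. There it is $\bbZ/2$, generated by $\beta^\vee(-1)$.
\end{lemma}

\Prf. Let $c\in C$, $b=p(c)$ and $x=\iota(c)$. If $b\in U$, then $x\notin\cD$. By Lemma~\ref{fibers} (iii), a regular bundle with invariant $a$ is given near $b$ by a local section of $\cA$ lifting $a$. Two such lifts differ by an element of $W$. So (i) holds near $b$, and $J$ is the sheaf of maps to $S$.

Now let $b$ be a branch point, and put $H=H_x$, with Lie algebra $\fh\cong H^1(\ad P_x)$. We apply the Luna slice theorem for stacks \cite[Theorems 1.2 and 4.12]{AHR}. Over a neighbourhood of $a(b)$ in $\cM$, it identifies the stack of semistable bundles with
$$[\fh/H]\times\Delta\longrightarrow(\fh/\!/H)\times\Delta$$
over a neighbourhood of the origin. Here $\Delta$ is a disc about $b$. The $S$-fixed locus $\fs\times\Delta$ parametrizes the deformations of the $L$ bundle, so it is identified with a neighbourhood of $x$ in $\cA$. The divisor $\cD$ becomes $\beta=0$.

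Since $\Phi_x=\{\pm\beta\}$, we have $\fh=\mathfrak z\oplus\mathfrak{sl}_2$ with $\mathfrak z$ the center. The map $\iota$ descends to a map $\Delta\to\fs/s_\beta=\fh/\!/H^0$ on which $\beta^2$ has a simple zero. For a suitable coordinate $t$, it lifts to
$$\xi(t)=\left(z(t),\begin{pmatrix}0&1\\ t&0\end{pmatrix}\right).$$
This defines a regular bundle with invariant $a$. Any other is given by a map $\xi_1$ into the regular elements of $\fh$, with the same image in $\fh/\!/H$. After conjugating by an element of $H$, it has the same image in $\fh/\!/H^0$. Then it is locally conjugate to $\xi$, as one sees by choosing a cyclic vector. This proves (i).

Near $b$, the sheaf $J$ is the centralizer of $\xi$ in $H^0$. Its Lie algebra is spanned by $\mathfrak z$ and the above matrix, which is conjugate to $\sqrt t\,\beta^\vee$ for $t\neq0$. So it equals $\fj$. The sections of $\bbL$ on the punctured disc lie in $\mathfrak z$, so $\ker(\exp)=j_*\bbL$. The cokernel is the component group of the centralizer of $\xi(0)$, that is, of $Z(H^0)=\ker\beta$. This proves (iii).

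For (ii), take $c$ general, so that $x\notin\cD$ and $x$ has trivial stabilizer in $W$. An automorphism of $P_x$ normalizes $S=H_x^0$, and acts on it by an element of $W$ fixing $x$. So it centralizes $S$, and is an automorphism of the $L$ bundle. Hence $H_x/S$ embeds in $\prod\Aut\bbP(\cV_i|_{X_b})=\prod\cE_b[n_i]$. This gives the first assertions.

The monodromy group of $X$ over $C$ is normal in $SL_2(\bbZ)$. It contains the monodromies of the nodal fibers, since $p$ is unramified there. So it is all of $SL_2(\bbZ)$. Every composition factor of $H_x/S$ is therefore a standard two-dimensional module over a prime field. Thus $H_x/S$ has no invariants and no coinvariants. But $H^0(\cJ/J)$ injects into the invariants, and $H^2(\cJ/J)$ is a quotient of the coinvariants.\hf

Let $\cK$ be the complex $\fj\to J$, in degrees $0$ and $1$. By Lemma~\ref{local} (iii) its cohomology groups are finitely generated, and $H^3(\cK)=0$. Also
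$$H^i(\cK)\otimes\bbR=H^i(\bbP^1,j_*\bbL_\bbR)=H^i(C,\Lambda_\bbR)^W.$$
This vanishes for $i=0,2$. For $i=1$ it is a Hodge structure of weight one, polarized by the cup product and the inner product, and it maps isomorphically onto its $(0,1)$ part $H^1(\fj)$. So the image $\Gamma$ of $H^1(\cK)$ in $H^1(\fj)$ is a lattice, and the identity component of $H^1(J)$ is the abelian variety
$$\Prym_G(a)=H^1(\fj)/\Gamma.$$

\begin{proposition}\label{torsor}
Regular $G$ bundles on $X$ with invariant $a$ exist. Each connected component of their moduli space is a torsor under $\Prym_G(a)$.
\end{proposition}

\Prf. By Lemma~\ref{local} (i), these bundles form a gerbe on $\bbP^1$. The successive obstructions to a global object lie in $H^2(\cJ/J)=0$ and in $H^2(J)=H^3(\cK)=0$. The group $H^1(J)$ acts on isomorphism classes by twisting, and the action is free because $H^0(\cJ/J)=0$.

For such a bundle $P$ we have $\pi_*\ad P=\fj$, and $R^1\pi_*\ad P$ is locally free of rank $r$. Consider
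\begin{equation}\label{leray}
0\to H^1(\fj)\to H^1(X,\ad P)\to H^0(R^1\pi_*\ad P)\to0.
\end{equation}
On a general fiber, the map to the last term is the derivative of the invariant. So the deformations preserving $a$ are exactly $H^1(\fj)$. Hence the orbits of $\Prym_G(a)$ are open, and so they are the connected components.\hf

\section{Duality of the Prym varieties}

Identify $\bbP^1$ topologically with a sphere having $b_1,\dots,b_N$ on its equator. Let $\delta_i$ and $\delta'_i$ be the meridians from the two poles to $b_i$. Along either meridian, the coroot at $b_i$ defines a section $\beta_i^\vee$ of $\bbL$, up to sign. Let
$$Z=\Big\{n\in\bbZ^N\ \Big|\ \sum n_i\beta_i^\vee=0\mbox{ at the first pole}\Big\}.$$
Each $n\in Z$ gives a locally finite cycle $\sum n_i\,\delta_i\otimes\beta_i^\vee$ on $U$. By Poincar\'e duality this is a class in $H^1(U,\bbL)$.

\begin{lemma}\label{lattice}
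The lattice $\Gamma$ is the image of $Z$ in $H^1(U,\bbL_\bbR)$. The ranks of $Z$ and $\Gamma$ are $N-r$ and $N-2r$.
\end{lemma}

\Prf. The natural map $\cK\to Rj_*\bbL$ is an isomorphism on cohomology sheaves in degree $0$. The stalk of $R^1j_*\bbL$ at a branch point is $\Lambda_S/\beta(\Lambda_S)\beta^\vee$. The element $\beta^\vee(-1)$ has logarithm $\beta^\vee/2$, which changes by $-\beta^\vee$ under monodromy. So by Lemma~\ref{local} (iii), the map is injective in degree $1$, with cokernel $\Lambda_S/\bbZ\beta^\vee$. We get an exact sequence
$$0\to H^1(\cK)\to H^1(U,\bbL)\to\bigoplus_i\Lambda_S/\bbZ\beta_i^\vee.$$
The complement of $\bigcup\delta_i$ is an open disc. Hence every class in $H^1(U,\bbL)$ is represented by a cycle $\sum\delta_i\otimes v_i$ with $\sum v_i=0$. Its image in the $i$-th summand is $\pm v_i$. This proves the first assertion.

Since $C$ is connected, the reflections at the $b_i$ generate $W$. So the $\beta_i^\vee$ span $\Lambda_\bbR$, and $Z$ has rank $N-r$. The Euler characteristic of $j_*\bbL_\bbR$ is $r(2-N)+N(r-1)=2r-N$, which gives the rank of $\Gamma$.\hf

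\begin{theorem}\label{prym}
If $(G,d)$ and $(G',d')$ are dual, then $\Prym_{G'}(a)$ is the dual abelian variety of $\Prym_G(a)$.
\end{theorem}

\Prf. Both lattices $\Gamma$ and $\Gamma'$ lie in the polarized Hodge structure $H^1(\bbP^1,j_*\bbL_\bbR)$. We must show that they are dual lattices.

Apply Lemma~\ref{lattice} to $G'$ using the second pole. Then $\Gamma'$ is the image of a lattice $Z'\subset\bbZ^N$ of cycles $\sum m_i\,\delta'_i\otimes\beta_i'^\vee$. By Definition~\ref{dual}, we have $(\beta_i^\vee,\beta_i'^\vee)=2$. The monodromy at $b_i$ acts on $\beta_i'^\vee$ by $-1$. So we may replace the end of $\delta'_i\otimes\beta_i'^\vee$ by a small loop about $b_i$ with coefficient $\pm\beta_i'^\vee/2$. The resulting compact cycle meets $\delta_i$ once, on this loop. Therefore the pairing of the two classes is
$$\langle n,m\rangle=\sum_i\pm n_im_i,$$
with signs independent of $n$ and $m$. This is a unimodular form on $\bbZ^N$.

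The pairing of $\Gamma$ with $\Gamma'$ is nondegenerate. So the kernel of $Z\to\Gamma$ is $Z\cap Z'^\perp$, and it has rank $r$. But $Z'^\perp$ has rank $r$, and $Z$ is primitive. Hence $Z'^\perp\subset Z$ and $\Gamma=Z/Z'^\perp$. Likewise $\Gamma'=Z'/Z^\perp$. By unimodularity $\Hom(Z',\bbZ)=\bbZ^N/Z'^\perp$, and the functionals vanishing on $Z^\perp$ are those coming from $Z$. So $\Hom(\Gamma',\bbZ)=\Gamma$.\hf

Together with Proposition~\ref{torsor}, this proves Theorem~\ref{main} (ii).

\section{Bundles over K3 surfaces: exceptional cases}

From now on $X$ is a K3 surface, and $(G,G',\ell)$ is $(G_2,E_6,3)$ or $(F_4,E_7,2)$, with $d=0$ and $d'\neq0$. The two nonzero types for $E_6$ are exchanged by an outer automorphism, so we may use either. Define pairs $(g_i,e_i)$, $0\leq i\leq r$, by
$$G_2:\ (1,0),(1,2),(2,6);\qquad F_4:\ (1,0),(1,2),(2,6),(2,8),(3,12).$$
Let $\cW\to\bbP^1$ be the weighted projectivization of $\bigoplus\cO(-2e_i)$, with weights $g_i$.

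\subsection{Sections of the two fibrations}

\begin{lemma}\label{universal}
There is an open subset $\cU\subset\cM$ with the following properties.

(i) $\cU$ is isomorphic over $\bbP^1$ to an open subset of $\cW$ with complement of codimension at least two, over which $\bbC^*$ acts freely.

(ii) For both $G$ and $G'$, the morphism $\chi:\cR\to\cM$ has a section over $\cU$.
\end{lemma}

\Prf. We recall the parabolic construction. Let $Q$ be a maximal parabolic subgroup, with nilradical $\fu=\bigoplus\fu_j$. Let $\eta$ be a minimally unstable bundle for its Levi factor, over a smooth elliptic curve. The $Q$ bundles whose Levi quotient is identified with $\eta$ form an affine space of dimension $r+1$, on which the center $\bbC^*$ of the Levi factor acts. By the main theorem and Section 4 of \cite{FM2}, its nonzero points give semistable bundles with $h^0(\ad)=r$, and its weighted projectivization maps isomorphically onto the moduli space. By the appendix of \cite{FM2}, the affine spaces and their universal bundles exist in families as long as no $\fu_j(\eta)$ has sections on a fiber.

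For $G$, this vanishing is proved on all Weierstrass cubics in \cite{FM3}. The resulting bundle of weighted projective spaces is $\cW$ \cite{FM3}\cite{Wi}.

For $G'$, the subgroup $Q$ belongs to the simple root $\alpha_5$ \cite{FMAB}\cite{FM2}. Its Levi factor is a quotient of $GL_5\times GL_2$ (resp. $GL_5\times GL_3$). The bundle $\eta$, which is stable of degree $-1$ for the primitive dominant character, is given by $(V_5,V_2)$ (resp. $(V_5,V_3)$). So it is defined on all of $X$. The bundles $\fu_j(\eta)$ are
$$\begin{array}{llll}
E_6:&\wedge^2V_5\otimes V_2^*,&V_5^*;&\\
E_7:&\wedge^2V_5^*\otimes V_3,&V_5\otimes V_3^*,&V_5^*.
\end{array}$$
Their degrees are $-2,-1$ and $-2,-2,-1$, so the weights are again the $g_i$. On a nodal fiber, $\fu_1(\eta)$ has no sections by Lemma~\ref{nodal}, and the others have none by stability. We obtain a bundle of weighted projective spaces $\cW'$, isomorphic to $\cM$ away from the nodal fibers.

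We claim that on a nodal fiber $X_b$, a general point of $\cW'_b$ gives a bundle in $\cR$, and that these bundles have dense image in $\cM_b$. By Serre duality $H^1(\fu_j^*(\eta))=0$. So every small deformation of one of our $G'$ bundles comes from a deformation of the $Q$ bundle. Every small deformation of $\eta$ is a translate of $\eta$, since the $V_n$ are simple and $\eta$ has nonzero degree. Hence the translates of our bundles contain a nonempty open subset of the stack of $G'$ bundles of type $d'$ on $X_b$.

This stack is irreducible, being a fibration with fiber $G'$ over the corresponding stack for the normalization $\bbP^1$. By Lemma~\ref{fibers}, the bundles $P'_x$ with $x\notin\cD$ form a nonempty open subset of it, and each is invariant under translations. The claim follows.

Thus the birational map $\cW'\dashrightarrow\cM$ of normal varieties takes the divisor $\cW'_b$ dominantly to the divisor $\cM_b$. So it is an isomorphism at their generic points. The same argument applies to $\cW$. Let $\cU$ be the locus over which both maps are isomorphisms, the bundles lie in $\cR$, and both $\bbC^*$ actions are free. The nonfree loci in $\bbP(1,1,2)$ and $\bbP(1,1,2,2,3)$ have codimension at least two, which gives (i). The universal bundles are $\bbC^*$-equivariant, so they descend to $\cU$. This gives (ii).\hf

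Let $B_k$ be the weighted projectivization of $\bigoplus H^0(\bbP^1,\cO(g_ik-2e_i))$. We assume $k\geq7$ (resp. $k\geq9$), so that all these degrees are positive. Then
$$\nu:=\dim B_k=4k-14\qquad(\mbox{resp. }9k-52).$$

\begin{lemma}\label{general}
A dense open subset $B\subset B_k$ consists of simple sections with image in $\cU$. It is open in the space of all sections of $\cM$.
\end{lemma}

\Prf. The line bundles are globally generated. So a general section avoids a given subset of codimension two, and is transverse to a given divisor. In particular it lies in $\cU$. The coroots of $G$ are primitive in $\Lambda$, so $\cD$ is the ramification divisor of $\cA\to\cM$. Conditions (ii) and (iii) of Definition~\ref{regular} follow.

For connectedness, note that the degrees are positive, so we may prescribe the $1$-jet of a section at a point. Near the image of $0$ in a smooth fiber, $\cM$ is the product of $\fs/W$ and a disc. Choose a section through this point on which the basic invariant of highest degree $h=6$ (resp. $12$) has a simple zero. Its local monodromy has the eigenvalue $e^{2\pi i/h}$, and this element remains in the monodromy group of a nearby general section. The latter group is generated by reflections. No other Weyl group of rank at most $r$ has a degree divisible by $h$. So the monodromy group is $W$.

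Finally, a section of $\cU$ is the same as a line bundle $\cO(k)$ together with sections of the $\cO(g_ik-2e_i)$ with values over $\cU$, modulo $\bbC^*$. This gives the last assertion.\hf

\begin{remark}\label{others}{\rm Simple sections for the classical pairs arise in the same way, on any $X$ as in Section 2. For the first two rows of (\ref{table}), take general sections of large degree of the weighted projective bundles of $Sp_{2n}$ and $Spin_{2n+1}$. Those of $Sp_{2n}$ also serve for the fourth row. For the third row, require in addition that the coordinate vanishing along $x_i=o$ be a square.}
\end{remark}

\subsection{The Lagrangian fibrations}
The regular $G$ bundles with invariant in $B$ form an open substack of the stack of $G$ bundles on $X$. By Lemma~\ref{universal} (ii), its map to $B$ has a section. Let $M$ be the union of the components of the fibers which meet this section. Define $M'$ likewise for $G'$. The cup product, the Killing form and the $2$-form of $X$ define a nondegenerate form $\sigma$ on $H^1(X,\ad P)$. Let $f$ be the class of a fiber.

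\begin{proposition}\label{lagrangian}
After shrinking $B$, the following hold.

(i) $M$ and $M'$ are open in the moduli stacks, and are dual abelian schemes over $B$ with Lagrangian fibers.

(ii) Their instanton numbers are $k$ and $k'$, as in Theorem~\ref{main}.

(iii) For any ample class $A$ and $m\gg0$, their bundles are $(A+mf)$-stable.

(iv) There is a polarization $\varphi:M\to M'$ over $B$ with $\varphi^*\sigma'^{\nu}=c\,\sigma^\nu$ for some $c\in\bbC^*$.
\end{proposition}

\Prf. Let $P$ be a regular bundle with invariant $a\in B$, for either group.

(i) By Lemma~\ref{local}, $\Aut(P)=H^0(J)\subset S^W$. This group is trivial, because $W$ contains $-1$ and an element $w$ with $1+w+w^2=0$. By Serre duality $H^2(\ad P)=0$. So the moduli stack is a smooth algebraic space at $P$.

In (\ref{leray}) the two outer terms are Serre dual, and the first is isotropic since $\bbP^1$ is a curve. Because the map to $B$ has a section, the last term is $T_aB$. So this map is smooth with Lagrangian fibers, and $M$ and $M'$ are open of dimension $2\nu$. By Proposition~\ref{torsor} their fibers are the Prym varieties, so after shrinking $B$ they are abelian schemes. Their polarized variations of Hodge structure are dual by Theorem~\ref{prym}. Hence they are dual abelian schemes \cite[4.4.3]{De}.

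(ii) Riemann--Roch gives $\nu=h^\vee k(P)-{\rm rank}(\ad P)$. For $G_2,E_6,F_4,E_7$ the right side is $4k(P)-14$, $12k(P)-78$, $9k(P)-52$ and $18k(P)-133$ respectively.

(iii) Let $\fq\subset\ad P$ come from a reduction to a maximal parabolic subgroup outside finitely many points. The numbers $c_1(\fq)\cdot A$ are bounded above, uniformly in our bounded family. So it suffices to show that $c_1(\fq)\cdot f<0$.

On a general fiber $\ad P$ is unitary flat. If $\fq$ does not have negative degree there, then it is parallel. So is the grading element $\zeta$ in the center of its Levi subalgebra $\fq\cap\bar\fq$. Hence $\zeta\in H^0(\ad P_x)=\fs$, and so $\fs\subset\fq$. The determinant of $S$ on $\fq$ is then a nontrivial character invariant under monodromy. This is impossible, since $W$ fixes no nonzero vector.

(iv) By Lemma~\ref{exceptional}, at a branch point belonging to a root $\gamma$ of $G$, the coroot for $G'$ is $\gamma^\vee$ if $\gamma$ is short and $\ell\gamma^\vee$ if $\gamma$ is long. So $\ell\Gamma\subset\Gamma'$, and multiplication by $\ell$ on $H^1(\fj)$ defines a polarization $\varphi$.

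The form $\sigma^\nu$ is determined by the pairing of $H^1(\fj)$ with $T_aB$. A vector in $T_aB$ gives a section of $\fj\otimes R^1\pi_*\cO_X$ over a dense open subset of $\bbP^1$, namely the derivative of $a$. The Killing form and the $2$-form of $X$ turn it into a map $\fj\to K_{\bbP^1}$. This map is regular everywhere, since it comes from $R^1\pi_*\ad P$. The pairing is the induced map $H^1(\fj)\to H^1(K_{\bbP^1})=\bbC$. Only the Killing form in this description depends on the group. The two Killing forms are proportional on $\fs$, because $W$ acts irreducibly. This proves (iv).\hf

\subsection{Stringy $E$-functions}
Let $Y$ be a smooth projective variety birational to $M$. The adjoint bundle of the universal family extends from a dense open subset to a coherent sheaf on $Y\times X$. Up to a constant, $\sigma$ is the $2$-form defined by the Atiyah class of this sheaf \cite[Chapter 10]{HL}. So $\sigma$ is holomorphic on $Y$.

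Choose $Y$ so that ${\rm div}(\sigma^\nu)=\sum_{i\in I}a_iD_i$ has simple normal crossings. For $T\subset I$, let $D_T^\circ$ be the set of points lying on exactly the $D_i$ with $i\in T$. Put
$$E_{st}(M)=\sum_{T\subset I}E(D_T^\circ;u,v)\prod_{i\in T}\frac{uv-1}{(uv)^{a_i+1}-1},$$
where $E$ is the Hodge--Deligne polynomial. If $Y$ resolves a projective variety with canonical singularities and trivial canonical bundle, then the $a_i$ are the discrepancies, and this is Batyrev's invariant \cite{Bat}.

\begin{theorem}\label{mirror}
For all choices of the models $Y$ and $Y'$, we have $E_{st}(M)=E_{st}(M')$. In particular neither side depends on the model.
\end{theorem}

\Prf. We follow \cite{GWZ}. Define all the data over a finitely generated subring $R\subset\bbC$, smooth over $\bbZ$, in which $c$ and $\ell$ are units. We may assume that $Y$ and $Y'$ are smooth and projective over $R$, with relative normal crossing divisors. Any homomorphism $R\to\mathbb F_q$ lifts to the Witt vectors of $\mathbb F_q$. Let $F$ be their fraction field. Integration over residue discs gives
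\begin{equation}\label{volume}
\int_{M(F)}|\sigma^\nu|=\int_{Y(F)}|\sigma^\nu|=q^{-2\nu}\sum_T\#D_T^\circ(\mathbb F_q)\prod_{i\in T}\frac{q-1}{q^{a_i+1}-1}.
\end{equation}

We compare the two integrals fiber by fiber. Let $a\in B(F)$, and let $K=\ker\varphi_a$. By Proposition~\ref{lagrangian} (iv),
$$\frac{{\rm vol}\,M_a(F)}{{\rm vol}\,M'_a(F)}=\frac{\#K(F)}{\#\big(M'_a(F)/\varphi M_a(F)\big)}.$$
Consider the exact sequence
$$0\to M'_a(F)/\varphi M_a(F)\to H^1(F,K)\to H^1(F,M_a)[\varphi]\to0.$$
Since $\varphi$ is its own dual, the outer terms are dual finite groups, by Tate duality \cite[I.3]{Mi}. The group scheme $K$ is Cartier self-dual, of order prime to $q$. So local duality and the Euler characteristic formula \cite[I.2]{Mi} give $\#H^1(F,K)=(\#K(F))^2$. Thus the ratio of volumes is $1$. By Fubini's theorem, (\ref{volume}) has the same value for $M$ and $M'$.

After clearing denominators, we have two integral combinations of $R$-schemes with the same number of points for every $R\to\mathbb F_q$. By Katz's theorem \cite{Ka} they have the same $E$-polynomial. Since $q$ corresponds to $uv$, the result follows.\hf

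Proposition~\ref{lagrangian} and Theorem~\ref{mirror} prove Theorem~\ref{main} (iii).

\begin{example}{\rm Let us compute the degree of $\varphi$ for $G_2$. The short root divisor is cut out in $\cW$ by the coordinate with $(g_i,e_i)=(2,6)$ \cite{Wi}. So $2k-12$ branch points belong to short roots. Use the same pole for both groups in Lemma~\ref{lattice}. Since coroots and coweights span the same lattice in type $G_2$, the lattice $\Gamma$ is the only cohomology group of a complex
$$\Lambda\to\bigoplus\bbZ\beta_i^\vee\to\Lambda,$$
and similarly for $\Gamma'$, with the lattice spanned by the $\beta_i'^\vee$. Multiplication by $3$ embeds the first complex in the second, with indices $3$, $3^{2k-12}$ and $3$. Hence
$$\deg\varphi=3^{2k-14}.$$
For $k=7$ the map $\varphi$ is an isomorphism. So over $X$, a $28$-dimensional component of the moduli space of $G_2$ bundles of instanton number $7$ is birational to a component of the moduli space of $E_6$ bundles of instanton number $23/3$.}
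\end{example}

\end{document}
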